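\documentclass[letterpaper,12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{nparagraph}[theorem]{}
\numberwithin{equation}{theorem}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\X{\mathcal{X}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\kk{\mathfrak{k}}
\def\gl{\mathfrak{gl}}
\def\fS{\mathfrak{S}}
\def\sH{\mathsf{H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Jet}{Jet}
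\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\prolim}{\text{``}lim\text{''}}

\begin{document}

\title{Gelfand--Fuchs cohomology for singular affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $\W_{m,n}$ be the Lie superalgebra of polynomial vector fields on the complex affine superspace $\A^{m,n}$, with even coordinates $x_1,\dots,x_m$ and odd coordinates $\xi_1,\dots,\xi_n$. Polynomials $f_1,\dots,f_n\in\C[x]$ define an odd vector field $Q=\sum f_i\partial_{\xi_i}$ with $[Q,Q]=0$. Throughout, $X=\{f=0\}\subset\A^m$ is a complete intersection of dimension $d=m-n$ with finitely many singular points. If the $\xi_i$ are given degree $-1$, then
\[
\T_X=(\W_{m,n},[Q,-])
\]
is the tangent dg Lie algebra of $X$. As a complex, it computes the vector fields $T^0(X)$ and the first order deformations $T^1(X)$. We study its Chevalley--Eilenberg cohomology $H^\bullet(\T_X)$, the derived ring of functions on the formal moduli space of $X$.

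For smooth $X$ this is the cohomology of the Lie algebra of regular vector fields. Hennion and Kapranov \cite{HK} proved Feigin's conjecture that it equals the cohomology of the space of sections of a bundle over $X$, whose fibre is the Gelfand--Fuchs space $Y_d$ (see \ref{par_gf}). In particular it is finite-dimensional in each degree. Their theorem is the algebraic counterpart of those of Bott--Segal \cite{BS} and Haefliger \cite{Ha}. At the other extreme, for $Q=0$, the cohomology was computed by Pimenov \cite{P1,P2}, completing work of Astashkevich and Fuchs \cite{AF}.

We determine what becomes of the two conclusions of \cite{HK}, the topological formula and the finiteness, when $X$ is singular. Let $\{X_t\}$ be a miniversal deformation of $X$. Cut it by a large ball, $F_t=X_t\cap\{|x|\le\rho\}$, and let $U$ be the set of sufficiently small $t$ for which $F_t$ is nonsingular. The $F_t$ form a fibre bundle over $U$. Put
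\[
\cM_X=\{(t,\varphi)\mid t\in U,\ \varphi\colon F_t\to Y_d \text{ continuous}\}.
\]
For every $X$ we construct a comparison map $\gamma\colon H^\bullet(\T_X)\to H^\bullet(\cM_X,\C)$. Our main result is the following.

\begin{atheorem}\label{thmA}
If every singular point of $X$ is a simple $(A,D,E)$ or simple elliptic $(\tilde E_6,\tilde E_7,\tilde E_8)$ hypersurface singularity, then $\gamma$ is an isomorphism of graded vector spaces
\[
H^\bullet(\T_X)\ \cong\ H^\bullet(\cM_X,\C).
\]
\end{atheorem}

The list of singularities is the largest possible one that is closed under deformation.

\begin{atheorem}\label{thmB}
\begin{enumerate}[label=\alph*)]
\item If all singular points of $X$ are hypersurface singularities, then $\gamma$ is bijective in degrees $\le 6$.
\item Every isolated hypersurface singularity that is neither simple nor simple elliptic deforms to a singularity $\sigma$ such that $\gamma$ is not an isomorphism whenever $\sigma$ is the only singular point of $X$.
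\end{enumerate}
\end{atheorem}

Finiteness survives one step further in Arnold's classification, and then it fails too.

\begin{atheorem}\label{thmC}
\begin{enumerate}[label=\alph*)]
\item If all singular points of $X$ are hypersurface singularities of modality at most $1$, then every $H^q(\T_X)$ is finite-dimensional.
\item For the plane curve $x^3+xy^7+y^9=0$, whose singular point has modality $2$, the space $H^{14}(\T_X)$ is infinite-dimensional.
\end{enumerate}
\end{atheorem}

\begin{nparagraph}
For a simple singularity, $U$ is a classifying space of the Artin braid group of the same type. Theorem \ref{thmA} therefore expresses Gelfand--Fuchs cohomology through braid group cohomology with twisted coefficients. For the cusp $y^2=x^3$ it gives
\begin{equation}\label{equ_cusp}
\sum_q\dim H^q(\T_X)\,z^q=(1+z)(1+z^3)\Big(1+\sum_{w\ge4}(\dim M_w+\dim S_w)\,z^{2w-3}\Big),
\end{equation}
where $M_w$ and $S_w$ are the modular forms and cusp forms of weight $w$ for $SL_2(\mathbb Z)$.
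\end{nparagraph}

\begin{nparagraph}
When $f$ is weighted homogeneous, $H^\bullet(\T_X)$ is also the continuous cohomology of the Lie superalgebra $\V_{m,n}$ of formal vector fields with the differential $[Q,-]$. Indeed, the Euler field reduces both cochain complexes to the same subcomplex of weight zero.

The case $Q=0$ is not covered by our theorems, and we do not use it, but the answer there has the same shape. The space $\mathbb S^{2n}X_{2(m-n)}$ of \cite{P2} is rationally the join of the sphere $S^{2n-1}$ with $V\times Y_d$, where $V$ is the variety of linear surjections $\C^m\to\C^n$. The two factors of the join match the two ways in which equations can be nonsingular at the origin: either $f(0)\ne0$ or $df(0)$ is onto.
\end{nparagraph}

\begin{nparagraph}[Outline of the paper]
Section \ref{sec_notations} collects the results we quote. In section \ref{sec_family} we replace $\T_X$ by the Lie algebroid of the versal family. Its chain complex can be cut into pieces indexed by strata of the base.

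In section \ref{sec_diagonal} we filter each piece by the number of distinct nonsingular points. This is the diagonal filtration of Gelfand and Fuchs. The idea of treating it algebraically with Deligne's extension by zero is due to \cite{HK}; we use it in families and with one extra cluster of points at the singular locus. An Euler field at a singular point then makes a whole stratum acyclic. That step is modelled on the logarithmic comparison theorem of Castro-Jim\'enez, Narv\'aez-Macarro and Mond \cite{CNM}, to which Theorem \ref{thmA} essentially reduces when $d=0$.

Section \ref{sec_open} identifies the piece over the complement of the discriminant with the chains of $\cM_X$, for arbitrary isolated singularities. Section \ref{sec_main} proves the three theorems. We do not treat non-isolated singularities, and we do not compare the ring structures.
\end{nparagraph}

\section{Notations and recollections}\label{sec_notations}

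\begin{nparagraph}[Conventions]
For a dg Lie algebra $\mathfrak g$ we write $C_\bullet(\mathfrak g)=\Sym(\mathfrak g[1])$ for its chain complex, and $H^\bullet(\mathfrak g)$ is the dual of its homology. For a Lie algebroid $\cL$ over a ring $R$ and a right $\cL$-module $M$, we put $C_\bullet(\cL,M)=M\otimes_R\Lambda^\bullet_R\cL$. The symmetric group is denoted by $\fS_r$.

Most complexes below live in the abelian category of pro-vector spaces, in which cofiltered limits are exact. A pro-vector space is \emph{small} if it is isomorphic to a system of finite-dimensional spaces. Smallness is preserved by subquotients, extensions and cofiltered limits. An ordinary vector space is small only if it is finite-dimensional.
\end{nparagraph}

\begin{nparagraph}[Formal vector fields]\label{par_gf}
Let $\V_d=\V_{d,0}$. Let $Y_d$ be the restriction of the universal principal $GL(d,\C)$-bundle to the $2d$-skeleton of $BGL(d,\C)$. Consider the dg algebra
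\[
\cA_d=\Lambda[h_1,\dots,h_d]\otimes\C[c_1,\dots,c_d]/(\text{degree}>2d),\qquad \deg c_i=2i,\quad dh_i=c_i.
\]
A $\gl$-valued connection with curvature $\kappa$, such that $\kappa$ has vanishing products of length $d+1$, defines a homomorphism out of $\cA_d$. It sends $c_i$ to $\operatorname{tr}\kappa^i$ and $h_i$ to the corresponding Chern--Simons form.
\end{nparagraph}

\begin{theorem}[\cite{GF}; {\cite[\S2.2]{Fu}}]\label{thm_gf}
The projection $\V_d\to\gl(d)$, regarded as a connection, defines a quasi-isomorphism from $\cA_d$ to the continuous cochain complex of $\V_d$. The space $Y_d$ is $2d$-connected and has $\cA_d$ as a model.
\end{theorem}

The reduced cohomology of $\cA_d$ has the Vey basis. It consists of the monomials $h_{i_1}\cdots h_{i_a}c_{j_1}\cdots c_{j_b}$ with $i_1<\dots<i_a$, with $i_1\le j_1\le\dots\le j_b$, and with $\sum j_k\le d<i_1+\sum j_k$. Let $\sH\subset\cA_d$ be their span. It lies in degrees $\ge2d+1$. Since $\sum j_k>d/2$ for each of them, $\sH\cdot\sH=0$ in $\cA_d$.

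\begin{nparagraph}[Mapping spaces]
Let $F$ be a finite complex, homotopy equivalent to one of dimension $\le d$. Let $D_r\subset F^r$ be the union of the diagonals. There is a quasi-isomorphism, natural in $F$,
\begin{equation}\label{equ_map}
C^\bullet(\Map(F,Y_d))\ \simeq\ \bigoplus_{r\ge0}C_{-\bullet}(F^r,D_r)\otimes_{\fS_r}\sH^{\otimes r}.
\end{equation}
Indeed, by the connectivity of $Y_d$ the left side is the higher Hochschild complex of $F$ with coefficients in a model of $Y_d$ \cite{An,PT}. For the square-zero model $\C\oplus\sH$, that complex is the right side \cite{BG,GH}. The $r$-th summand has cohomology only in degrees $\ge r(d+1)$.
\end{nparagraph}

\begin{nparagraph}[Singularities]\label{par_sing}
An isolated complete intersection singularity is \emph{of negative type} if it has weighted homogeneous equations, with positive weights, such that $T^0$ has weights $\ge0$ and $T^1$ has weights $\le0$. The generators of $T^1$ then have strictly negative weights.

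We call simple and simple elliptic hypersurface singularities \emph{mild}. Isomorphism of singularities means contact equivalence, and the Tjurina number is $\dim T^1$. We use the following facts about an isolated hypersurface singularity $\{f=0\}$; see \cite{S1,S2} and \cite[\S15]{AGV}.
\begin{enumerate}[label=\alph*)]
\item It is quasi-homogeneous if and only if $f$ lies in its Jacobian ideal.
\item Suppose that $f$ has degree $1$ for weights $0<w_i\le1/2$. Then $T^0$ is generated by the Euler field and the Hamiltonian fields, so it has weights $\ge0$. The top weight of $T^1$ is $\sum(1-2w_i)-1$, and this is $\le0$ exactly when $f$ is mild. If it is positive, adding a multiple of the Hessian gives a singularity that is not quasi-homogeneous and has a smaller Tjurina number.
\item Mild singularities deform only to mild ones. In the base of a versal deformation, the fibres having a point that is not mild form a closed subvariety of codimension at least $8$.
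\item A singularity of modality $\le1$ deforms to only finitely many isomorphism classes that are not mild.
\end{enumerate}
In particular, mild singularities are of negative type.
\end{nparagraph}

\begin{nparagraph}[Extension by zero]\label{par_shriek}
Let $P$ be an affine scheme of finite type, and let $j\colon P^\circ\to P$ be an open subset whose complement has ideal $I$. For a coherent sheaf $\cF$ on $P^\circ$, choose a finitely generated $\cO(P)$-submodule $L\subset\Gamma(P^\circ,\cF)$ generating $\cF$, and put
\[
\Gamma_!(P^\circ,\cF)=\prolim_N I^NL .
\]
By the Artin--Rees lemma this is an exact functor that does not depend on $L$ \cite{De}. The ambient scheme $P$ will be clear from the context. We apply $\Gamma_!$ termwise to pro-coherent sheaves. It has the following properties (compare \cite{HK}).
\begin{enumerate}[label=\alph*)]
\item It commutes with direct images under finite morphisms. It is functorial for differential operators, since an operator of order $e$ takes $I^{N+e}L$ into $I^NL'$ for a suitable $L'$.
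\item Let $P_1\subset P^\circ$ be closed, and let $\hat\cF$ be the completion of $\cF$ along $P_1$, regarded as a pro-sheaf. Then the sequence
\[
0\to\Gamma_!(P^\circ-P_1,\cF)\to\Gamma_!(P^\circ,\cF)\to\Gamma_!(P^\circ,\hat\cF)\to0
\]
is exact. Hence there are Mayer--Vietoris sequences for open covers.
\item Let $P^\circ$ be smooth and let $\mathcal E$ be a vector bundle with a flat connection. Then $\Gamma_!(P^\circ,\Omega^\bullet\otimes\mathcal E)$ computes the de Rham cohomology of the holonomic $D$-module $j_!\mathcal E$, which is finite-dimensional. For $\mathcal E=\cO$ it computes $H^\bullet(P(\C),j_!\C)$, compatibly with restriction to affine open subsets.
\end{enumerate}
To see (c), embed $P$ in an affine space. The de Rham complex induces a pro-system of bounded complexes of coherent $D$-modules. By Deligne's formula for $\operatorname{Ext}$ on an open set \cite{De}, this system corepresents $\mathcal N\mapsto R\Hom(\mathcal E,j^!\mathcal N)$. So does $j_!\mathcal E$, and the two are therefore isomorphic. The last assertion is then the Riemann--Hilbert correspondence \cite{HTT}.

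For smooth $P^\circ$, let $\Jet\cF$ be the pro-sheaf of principal parts of $\cF$. The functor $\Jet$ is exact, and it turns differential operators into $\cO$-linear maps. From now on we also count among pro-coherent sheaves their direct summands cut out by idempotent differential operators.
\end{nparagraph}

\begin{lemma}\label{lemma_jet}
Let $\cK$ be a chain complex of pro-coherent sheaves on a smooth $P^\circ$, bounded below, whose differentials are differential operators.
\begin{enumerate}[label=\alph*)]
\item If $\Jet\cK$ is acyclic, then so is $\Gamma_!(P^\circ,\cK)$.
\item If every homology sheaf of $\Jet\cK$ is isomorphic to a coherent sheaf, then $\Gamma_!(P^\circ,\cK)$ has small homology.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone of the Spencer resolution $\cF\to\Omega^\bullet\otimes\Jet\cF$ is a limit of finitely filtered complexes whose graded pieces are exact $\cO$-linear Koszul complexes. So $\Gamma_!\cK\simeq\Gamma_!(\Omega^\bullet\otimes\Jet\cK)$. Since $\Gamma_!$ is exact, there is a spectral sequence starting from the complexes $\Gamma_!(\Omega^\bullet\otimes\mathcal H_i(\Jet\cK))$. This proves (a). In case (b) the sheaves $\mathcal H_i$ are vector bundles with flat connections, and \ref{par_shriek}(c) applies.
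\end{proof}

\section{The versal family}\label{sec_family}

\begin{nparagraph}
Choose $g_1,\dots,g_\tau\in\C[x]^n$ representing a basis of $T^1(X)$, and consider the family with equations $\tilde f=f+\sum t_ag_a$. Its critical scheme has a finite fibre over $0\in\A^\tau$. Pass to an affine \'etale neighbourhood $S=\Spec R$ of $0$, with a single point over $0$. We can arrange that the critical scheme becomes the disjoint union of a part $\Sigma$, finite over $S$, and a part with no points over $0$. Remove the second part by inverting a function $u$ on $\A^m\times S$ that equals $1$ on $\Sigma$ and on $\A^m\times0$.

We obtain a flat affine family $\X\to S$ with fibres $X_t$ and $X_0=X$. Let $J$ be its Jacobian ideal, which defines $\Sigma$. We shrink $S$ around $0$ whenever convenient. In particular, we assume that the Kodaira--Spencer map $T_S\to T^1_{\X/S}$ is onto. Then the family is versal at every point, and the image $\Delta$ of $\Sigma$ is a hypersurface \cite{Lo}, which we assume principal. We write $\omega$ for the module of top forms on $S$, and $\X^r$ for the fibre power over $S$.

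Let $\cL$ be the Lie algebroid over $R$ of vector fields on $\X$ that project to vector fields on $S$. Its anchor $\alpha\colon\cL\to T_S$ has cokernel $T^1_{\X/S}$. The exact sequence
\begin{equation}\label{equ_L}
0\to\cL\to T_S\oplus\cO(\X)^m\xrightarrow{\ d\tilde f\ }\cO(\X)^n\to0
\end{equation}
shows that $\cL$ is flat over $R$. It preserves $J$, which is a Fitting ideal. It acts on the right on $\omega$ and on the local cohomology module $\omega_0=H^\tau_{\{0\}}(S,\omega)$.
\end{nparagraph}

\begin{lemma}\label{lemma_algebroid}
There is a quasi-isomorphism $C_\bullet(\T_X)\simeq C_\bullet(\cL,\omega_0)$.
\end{lemma}

\begin{proof}
Let $\tilde\cL$ be the dg Lie algebroid of derivations of the Koszul resolution $R[x,u^{-1},\xi]$ of $\cO(\X)$ that preserve $R$. As a complex it is quasi-isomorphic to the last two terms of \eqref{equ_L}. So we have quasi-isomorphisms $\tilde\cL\leftarrow\tau_{\le0}\tilde\cL\to\cL$ of dg Lie algebroids, all of which are bounded complexes of flat $R$-modules. They induce quasi-isomorphisms of chain complexes with coefficients in $\omega_0$.

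Since $u=1$ at $t=0$, we have
\[
C_\bullet(\tilde\cL,\omega_0)=\omega_0\otimes\Lambda[\partial_{t_1},\dots,\partial_{t_\tau}]\otimes\Sym(\W_{m,n}[1]).
\]
Filter this by the pole order in $\omega_0$ plus the number of factors $\partial_{t_a}$. The terms of the differential that involve the $g_a$ lower the filtration. The associated graded is the tensor product of $C_\bullet(\T_X)$ with the Spencer complex of $\omega_0$, and the latter is a resolution of the socle $\C\subset\omega_0$. Hence the inclusion of $C_\bullet(\T_X)$ is a quasi-isomorphism.
\end{proof}

\begin{nparagraph}[Pieces of the chain complex]\label{par_K}
Let $A\subset S$ be locally closed. Let $I$ be the ideal of its closure $\bar A$, and $I'$ the ideal of $\bar A-A$. Put
\[
K(A)=\prolim_{k,N}\ I'^N(\omega/I^k\omega)\otimes_R\Lambda^\bullet\cL .
\]
The Chevalley--Eilenberg differential lowers $k$ and $N$ by at most one, so $K(A)$ is a complex of pro-vector spaces. For $A'$ closed in $A$, property \ref{par_shriek}(b) and the flatness of $\cL$ give an exact sequence
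\begin{equation}\label{equ_ses}
0\to K(A-A')\to K(A)\to K(A')\to0 .
\end{equation}

Let $K_0(A)$ be the total complex of the \v Cech complex
\[
K(A)\to\bigoplus_aK(A)[t_a^{-1}]\to\dots\to K(A)[(t_1\cdots t_\tau)^{-1}],
\]
with the last term in degree $0$. Each term is the complex $K(A)$ for the restriction of the family to a principal open subset of $S$. Everything we prove about $K(A)$ holds for these restrictions too, so acyclicity and smallness pass from $K$ to $K_0$. Lemma \ref{lemma_algebroid} says that
\[
K_0(S)\simeq C_\bullet(\T_X).
\]
If $A$ is closed of codimension $c$, then $K_0(A)$ has no homology in degrees $<c$, because local cohomology vanishes above the dimension of the support.
\end{nparagraph}

\section{The diagonal filtration}\label{sec_diagonal}

\begin{nparagraph}[Strata]\label{par_strata}
A closed subvariety of $S$ is \emph{invariant} if all vector fields in $\alpha(\cL)$ are tangent to it. The loci $\{\dim T^1(X_t)\ge k\}$ are invariant, and so are the irreducible components and the singular locus of any invariant subvariety. A \emph{stratum} is a smooth irreducible locally closed subset $A\subset S$, with invariant closure, on which $\dim T^1(X_t)$ is constant. By noetherian induction, every invariant subvariety has a finite stratification by strata. A nonempty open subset of a stratum is again a stratum.

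Fix a stratum $A$, with closure $Z$ and normal bundle $N$. The complex $K(A)$ is a cofiltered limit of finite extensions of the complexes
\[
K(A,M)=\Gamma_!(A,M)\otimes_R\Lambda^\bullet\cL,\qquad M=I_Z^i\omega/I_Z^{i+1}\omega .
\]
On $A$ we have $M=\Sym^iN^*\otimes\det N^*\otimes\omega_A$. By Mayer--Vietoris, in proving acyclicity or smallness we may assume that $A=\{g\neq0\}$ is a principal open subset of $Z$. We may also assume that the image of $\alpha$ over $A$ is free. Let $G\subset\cL$ be the complex span of lifts of a basis of this image.

Let $\kk$ be the Lie algebra of vertical vector fields on $\X_Z$. It is a coherent sheaf on $\X_Z$, and by \eqref{equ_L} it is the kernel of the anchor of $\cL\otimes_R\cO_Z$. Since $T^1$ is locally free over $A$, the fibre of $\kk$ at $t\in A$ is $T^0(X_t)$.

We need to know how $\kk$ acts on $M$. A vector field acts on $T^1=\operatorname{coker}\alpha$ through the bracket with its anchor, and $N$ is a quotient of $T^1|_A$. The anchor of an element of $\kk$ vanishes along $Z$. Hence $\kk$ acts trivially on $\omega_A$ and on the kernel of $T^1|_A\to N$. The action of $\kk$ on $T^1$ is $\cO_\X$-linear in the vector field, and $J$ kills $T^1$. So $J\kk$ acts by zero on $M$ over $A$.
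\end{nparagraph}

\begin{nparagraph}\label{par_filtration}
The quotient of $\cL\otimes\cO_Z$ by $\kk+\cO_Z\cdot G$ is killed by a power of $g$. Hence
\[
K(A,M)=\bigoplus_{p,q}\Lambda^pG\otimes\Gamma_!(\X_A^q,M\otimes\kk^{\boxtimes q})^{\mathrm{sgn}},
\]
where $\Gamma_!$ is taken inside $\X_Z^q$ and the superscript denotes the anti-invariants of $\fS_q$. Define $\mathsf F_r\subset K(A,M)$ by replacing $\X^q_A$ with the open subset of tuples containing at least $r$ distinct points outside $\Sigma$.

Each term of the differential is a differential operator, combined with one of the following operations on tuples.
\begin{itemize}
\item The bracket in $\kk$ merges two equal points.
\item The action of $\kk$ on $M$ deletes a point of $\Sigma$.
\item The action of $G$ leaves the tuple unchanged.
\item The bracket in $G$ leaves it unchanged or adds a point.
\end{itemize}
None of them lowers the number of distinct points outside $\Sigma$. So $\mathsf F_r$ is a subcomplex. It vanishes in degrees $<r$.

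Let $\Conf_r\subset\X_Z^r$ be the open subset of $r$-tuples of distinct points of $\X_A-\Sigma$. It is smooth. Let $T$ be the relative tangent bundle of $\X_A-\Sigma$ over $A$. For $q\ge1$, let $\cJ_q$ be the anti-invariant part of the completion of $T^{\boxtimes q}$ along the small diagonal. We regard it as a pro-sheaf on $\X_A-\Sigma$ by means of the first projection. The bracket makes $\cJ=\bigoplus_{q\ge1}\cJ_q$ a complex of differential operators.
\end{nparagraph}

\begin{lemma}\label{lemma_gr}
We have
\[
\mathsf F_r/\mathsf F_{r+1}=\prolim_a\Gamma_!(\Conf_r,\cK_{r,a})_{\fS_r},\qquad
\cK_{r,a}=\Lambda^\bullet G\otimes C_\bullet(\kk/J^a\kk,M)\otimes_{\cO_A}\cJ^{\boxtimes r}.
\]
Filter $\cK_{r,a}$ by the degree $p$ in $\Lambda^\bullet G$. Locally on $\Conf_r$, the resulting spectral sequence for $\Jet\cK_{r,a}$ has the first layer
\begin{equation}\label{equ_E1}
E^1_p=\Lambda^pG\otimes\Jet_A\big(H_\bullet(\kk/J^a\kk,M)\big)\otimes(\sH^*)^{\otimes r},
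\end{equation}
where $\Jet_A$ denotes jets on $A$, pulled back to $\Conf_r$.
\end{lemma}

\begin{proof}
By \ref{par_shriek}(b), the quotient is $\Gamma_!$ of the completion along the locus of tuples with exactly $r$ distinct points outside $\Sigma$. This locus is a disjoint union of pieces $\Sigma^{B_0}\times\Conf_r$. They are indexed by the decompositions of $\{1,\dots,q\}$ into a subset $B_0$ and $r$ unordered nonempty blocks. Since $\Sigma$ is finite over $S$, every thickening of $\Sigma^{B_0}\times\X_Z^r$ in $\X_Z^q$ is finite over $\X_Z^r$. So we may push forward to $\Conf_r$. The indices in $B_0$ give the factor $C_\bullet(\kk/J^a\kk,M)$, and each block gives a factor $\cJ$.

On the associated graded for $p$, the differential is that of the tensor product, since there are no brackets between different blocks. It is $\cO_A$-linear on the factor $C_\bullet(\kk/J^a\kk,M)$. Choose \'etale coordinates along the fibres near each of the $r$ points. They identify the jets of $\cJ$ along the fibre with the reduced, completed chain complex of $\V_d$. By theorem \ref{thm_gf} its homology is $\sH^*$, which gives \eqref{equ_E1}.
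\end{proof}

\begin{proposition}\label{prop_vanish}
Let $A$ be a stratum such that every fibre over $A$ has at least one singular point of negative type. Then $K(A)$ is acyclic.
\end{proposition}

\begin{proof}
By lemmas \ref{lemma_gr} and \ref{lemma_jet}(a), it suffices to show that $C_\bullet(\kk/J^a\kk,M)$ is acyclic over $A$. This is an $\cO_A$-linear complex of coherent sheaves.

Let $t\in A$. The fibre of $\kk/J^a\kk$ at $t$ is the direct sum, over the singular points of $X_t$, of the local Lie algebras $T^0/J^aT^0$. Let $e$ be the element of this sum which is the Euler field at one point of negative type and zero at the others. Its eigenvalues on the fibre of $\kk/J^a\kk$ are $\ge0$. Its eigenvalues on $T^1(X_t)$ are $\le0$, and not all zero. It acts trivially on the kernel of $T^1(X_t)\to N_t$, so the same holds for its eigenvalues on $N_t$. Therefore its eigenvalues on $M_t=\Sym^iN_t^*\otimes\det N_t^*\otimes\omega_{A,t}$ are strictly positive.

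Lift $e$ to a section of $\kk/J^a\kk$. It acts on the complex by an $\cO_A$-linear endomorphism, which is null-homotopic by Cartan's formula. On each term this endomorphism is bijective on the fibre at $t$. By Nakayama's lemma it is then surjective, and hence bijective, on the stalk at $t$. So the complex is acyclic at $t$.
\end{proof}

\begin{proposition}\label{prop_small}
Let $A$ be a stratum on which the anchor maps onto the tangent bundle $T_A$. Then $K(A)$ has small homology.
\end{proposition}

\begin{proof}
Now $\alpha(G)$ is a frame of $T_A$. The differential on \eqref{equ_E1} comes from the action of $G$ and satisfies the Leibniz rule. So it is the Spencer differential of a flat connection, in the formal directions of $A$, on a finitely generated $\Jet_A(\cO_A)$-module. By the formal Poincar\'e lemma the second layer consists of coherent sheaves, finitely many in each total degree. The homology sheaves of $\Jet\cK_{r,a}$ are therefore coherent, and lemma \ref{lemma_jet}(b) applies. Smallness passes to the limit over $a$, then to $K(A,M)$, and then to $K(A)$.
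\end{proof}

\section{Cohomology over the complement of the discriminant}\label{sec_open}

In this section $A=S-\Delta$, and there is no assumption on the type of the singularities. In the notation of \ref{par_strata} we have $Z=S$ and $M=\omega$, and $\X_A$ does not meet $\Sigma$. The complex $\cK_r=\cK_{r,a}$ does not depend on $a$.

\begin{nparagraph}[Characteristic classes]
The variety $\X_A$ is affine, so the sequence $0\to T\to\cO^m\to\cO^n\to0$ splits on it. Fix the resulting isomorphism $T\oplus\cO^n\cong\cO^m$. The algebroid $\cL$ acts on $T$ by brackets and on $\cO^n$ as on functions. In our trivialization $\eta\in\cL$ acts as $\eta+\theta(\eta)$, where $\theta\colon\cL\to\gl(m)\otimes\cO(\X_A)$ is $R$-linear. Regard $\theta$ as a connection with coefficients in the commutative dg algebra
\[
\mathcal C=\Hom_R(\Lambda^\bullet\cL,\Omega^\bullet(\X_A/A)).
\]
It is flat along $\cL$, so its curvature is $d_{\X/S}\theta$. This is a matrix of relative $1$-forms, and products of $d+1$ of them vanish. We obtain a homomorphism $\Phi\colon\cA_d\to\mathcal C$.

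For $v=v_1\otimes\dots\otimes v_r\in\sH^{\otimes r}$, let $\Phi(v)=\mathrm{pr}_1^*\Phi(v_1)\cdots\mathrm{pr}_r^*\Phi(v_r)$. This is a cocycle of $\cL$ with values in relative forms on $\X_A^r$. Its restriction to every diagonal is zero, because $\sH\cdot\sH=0$.
\end{nparagraph}

\begin{nparagraph}
For a set $\Pi$ of two-element subsets of $\{1,\dots,r\}$, let $\X^\Pi\subset\X^r$ be the intersection of the corresponding diagonals. Form the complex of absolute differential forms
\[
\cR_r=\bigoplus_\Pi\Gamma_!(\X_A^\Pi,\Omega^\bullet)[-|\Pi|],
\]
with the de Rham differential and the alternating sum of restriction maps. The inclusion of $\Gamma_!(\Conf_r,\Omega^\bullet)$ into the summand $\Pi=\emptyset$ is a quasi-isomorphism
\begin{equation}\label{equ_R}
\Gamma_!(\Conf_r,\Omega^\bullet)\to\cR_r .
\end{equation}
To see this, replace the forms on $\X^\Pi_A$ by the completion of $\Omega^\bullet_{\X^r_A}$ along $\X_A^\Pi$. By the formal Poincar\'e lemma and lemma \ref{lemma_jet}(a), this does not change the cohomology. Now stratify $\X_A^r$ by patterns of coincidences and use \ref{par_shriek}(b). Along each stratum other than $\Conf_r$, the index $\Pi$ runs through all subsets of a nonempty set, so the complex is acyclic there.

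Next we define a chain map
\[
\Psi_r\colon K(A)\to\Hom_{\fS_r}(\sH^{\otimes r},\cR_r)[\tau],
\]
with values in the summand $\Pi=\emptyset$. Take a chain $\beta\otimes\eta_1\wedge\dots\wedge\eta_j$ with $\beta\in\omega$, and form its cap product with $\Phi(v)$. The product of $\beta$ with a relative form on $\X_A^r$ is a well-defined absolute form. Contract this form with the remaining vector fields $\eta_i$, which act diagonally on $\X^r$.

Cap product with a cocycle is a chain map, and so is contraction, by Cartan's formula. The result restricts to zero on the diagonals, because $\Phi(v)$ does and the $\eta_i$ are tangent to them. Finally, $\theta$ has poles of bounded order along $\Delta$, since it is a differential operator on $\kk$ and $\cL/\kk$ is finitely generated. So $\Psi_r$ is a map of pro-complexes.
\end{nparagraph}

\begin{lemma}\label{lemma_psi}
The maps $\Psi_r$ induce an isomorphism on homology
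\[
K(A)\ \simeq\ \bigoplus_{r\ge0}\Hom_{\fS_r}\big(\sH^{\otimes r},\Gamma_!(\Conf_r,\Omega^\bullet)\big)[\tau],
\]
compatible with restriction to principal open subsets of $S$.
\end{lemma}

\begin{proof}
The value of $\Psi_r$ at a point of $\X^r$ depends only on finite jets of the vector fields at its $r$ coordinates. So $\Psi_r$ vanishes on $\mathsf F_{r+1}$, and it maps $\mathsf F_r$ into the subcomplex \eqref{equ_R}. The filtration is finite in each degree. It therefore suffices to show that $\Psi_r$ induces a quasi-isomorphism from $\mathsf F_r/\mathsf F_{r+1}$ to the $r$-th summand.

This map is obtained from a differential operator
\[
\cK_r\to\Hom(\sH^{\otimes r},\Omega^\bullet_{\Conf_r})[\tau]
\]
by applying $\Gamma_!$ and summing over $\fS_r$. Filter the source by the degree $p$ in $\Lambda^\bullet G$, and the target by the number of differentials from the base. Contraction identifies $\omega\otimes\Lambda^pG$ with $\Omega^{\tau-p}_A$. On the associated graded we get the tensor product of this identification with $r$ copies of a map
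\[
\phi\colon\cJ\to\Hom(\sH,\Omega^\bullet_{\X/S}).
\]
By lemma \ref{lemma_jet}(a), it remains to check that $\phi$ is a quasi-isomorphism on jets. On both sides the homology of the jets is a free $\Jet_A(\cO_A)$-module of finite rank, so we may check this at one point of one fibre.

At such a point $\Phi$ becomes a homomorphism $\cA_d\to C^\bullet(\V_d,\hat\Omega^\bullet)$, where $\hat\Omega^\bullet$ is the de Rham complex of the formal disc. Contraction, followed by evaluation at the origin, maps this algebra to $C^\bullet(\V_d)$. The map that $\phi$ induces on homology is dual to the composite. If $T\oplus\cO^n$ is trivialized by the coordinate frame, the composite is the quasi-isomorphism of theorem \ref{thm_gf}. Any other trivialization is joined to this one by a smooth path in $GL(m,\hat\cO)$. The connection remains flat along $\V_d$ and along the path, so the path gives a homotopy between the two homomorphisms.
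\end{proof}

\begin{theorem}\label{thm_open}
For every complete intersection $X$ with isolated singularities, the homology of $K_0(S-\Delta)$ is isomorphic to $H_\bullet(\cM_X,\C)$.
\end{theorem}

\begin{proof}
Let $j\colon\Conf_r\to\X^r$ be the inclusion. By lemma \ref{lemma_psi} and \ref{par_shriek}(c), the \v Cech complex computes local cohomology along the special fibre $X^r$:
\[
K_0(S-\Delta)\ \simeq\ \bigoplus_r\Hom_{\fS_r}\big(\sH^{\otimes r},R\Gamma_{X^r}(\X^r(\C),j_!\C)\big)[2\tau].
\]
The sheaves involved are algebraically constructible. So this local cohomology does not change when we cut $\X$ by a large ball $|x|<\rho$. For small $t$ the fibres are smooth along the sphere $|x|=\rho$ and transverse to it, so the family has a trivial collar there.

Project to the base, using the collar and proper base change. The direct image of $j_!\C$ is the extension by zero of the locally constant complex $t\mapsto C^\bullet(F_t^r,D_r)$ on $U$. Its local cohomology at $0$ is the cohomology of $U$ with compact supports. By Poincar\'e duality on $U$, which has real dimension $2\tau$, the dual of the homology of $K_0(S-\Delta)$ is
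\[
\bigoplus_rH^\bullet\big(U,\ C_{-\bullet}(F_t^r,D_r)\otimes_{\fS_r}\sH^{\otimes r}\big).
\]
The $F_t$ are Stein domains, so they are homotopy equivalent to complexes of dimension $\le d$. By \eqref{equ_map} and its naturality, the coefficients form the direct image of $\C$ under $\cM_X\to U$. So the sum is $H^\bullet(\cM_X,\C)$, and it is finite-dimensional in each degree.
\end{proof}

\section{Cohomology of $\T_X$}\label{sec_main}

We define $\gamma\colon H^\bullet(\T_X)\to H^\bullet(\cM_X,\C)$ as the dual of the map induced by $K_0(S-\Delta)\to K_0(S)$. By \eqref{equ_ses}, it is an isomorphism exactly when $K_0(\Delta)$ is acyclic.

\begin{theorem}\label{thm_main}
Let $W\subset\Delta$ be a closed subset such that every fibre over $\Delta-W$ has a singular point of negative type. Then $K_0(\Delta)\simeq K_0(W)$. If $W$ is empty, then $\gamma$ is an isomorphism. If $W$ has codimension $c$ in $S$, then $\gamma$ is bijective in degrees $\le c-2$.
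\end{theorem}

\begin{proof}
Stratify $\Delta$ as in \ref{par_strata} and remove $W$ from each stratum. By proposition \ref{prop_vanish} and \eqref{equ_ses}, the complex $K_0(\Delta-W)$ is acyclic. This gives the first two assertions. The third follows because $K_0(W)$ has no homology in degrees $<c$.
\end{proof}

Take for $W$ the locus of fibres having a point that is not mild. By \ref{par_sing}(c), this proves Theorem \ref{thmA} and Theorem \ref{thmB}(a).

\begin{nparagraph}[Proof of Theorem \ref{thmC}(a)]\label{par_finite}
By \ref{par_sing}(d), after shrinking $S$ only finitely many isomorphism classes that are not mild occur in the fibres. Let $A\subset\Delta$ be a stratum on which the anchor does not map onto $T_A$. The points of $A$ whose fibre has no mild singular point form finitely many constructible sets, on each of which the isomorphism classes of the singular points are constant. By versality each of these sets is a union of leaves of $\alpha(\cL)$, and its dimension is the rank of the anchor \cite[Ch.~6]{Lo}. So the closure of their union is a proper invariant subvariety of $\bar A$, and we remove it from $A$.

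By noetherian induction, $S$ has a stratification in which every stratum satisfies the hypothesis of proposition \ref{prop_vanish} or of proposition \ref{prop_small}. Hence $K_0(S)$ has small homology. Its homology groups are the ordinary vector spaces $H_q(\T_X)$, so they are finite-dimensional.
\qed
\end{nparagraph}

The two negative statements come from singularities that have no Euler field.

\begin{lemma}\label{lemma_nonzero}
Let $W\subset S$ be an invariant subvariety of codimension $c$, all of whose components pass through $0$. Suppose that for $t\in W$ near $0$ the fibre $X_t$ has exactly one singular point, and that this point is a hypersurface singularity which has Tjurina number $\tau$ and is not quasi-homogeneous. Then $H_c(K_0(W))$ maps onto $H^{\dim W}_{\{0\}}(\omega/I_W\omega)$. In particular it is nonzero, and it is not small if $\dim W>0$.
\end{lemma}

\begin{proof}
We first show that every vector field $\eta$ on such a singularity $\{h=0\}$ acts nilpotently on $T^1=\hat\cO/(h,\partial h)$. Lift $\eta$ to the ambient formal disc and write $\eta h=bh$. The action on $T^1$ is $\eta-b$, and $b(0)=0$ by \ref{par_sing}(a). The semisimple part $\eta_s$ of $\eta$ preserves the ideal $(h)$, and it acts on $(h)/\mathfrak m(h)$ by $b(0)=0$. So after multiplying $h$ by a unit we have $\eta_sh=0$. The partial derivatives of $h$ form a regular sequence, so this relation forces the coefficients of $\eta_s$ into the Jacobian ideal. Thus $\eta_s$ acts by zero on $T^1$, and $\eta-b$ is nilpotent.

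At a point $t\in W$ near $0$, the Kodaira--Spencer map is bijective. So each $\alpha(\eta)$, for $\eta\in\cL$, vanishes at $t$. Its divergence at $t$ is, up to sign, the trace of $\eta$ on $T^1(X_t)$, which is zero. Hence $\cL$ acts by zero on $\omega/I_W\omega$. In the lowest degree we have
\[
H_c(K_0(W))=\prolim_kH_0\big(\cL,\ H^{\dim W}_{\{0\}}(\omega/I_W^k\omega)\big).
\]
Top local cohomology is right exact, so this maps onto the term $k=1$. That term is $H^{\dim W}_{\{0\}}(\omega/I_W\omega)$. It is nonzero by Grothendieck's non-vanishing theorem, and it has infinite length when $\dim W>0$.
\end{proof}

\begin{nparagraph}[Proof of Theorem \ref{thmB}(b)]
Consider the singular points that are not mild in the fibres of a small versal deformation of the given singularity. Choose one of them, $\sigma$, with the least Tjurina number. By \ref{par_sing}(b), no point with this least Tjurina number among them is quasi-homogeneous.

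Let $X$ have $\sigma$ as its only singular point, and let $W\ni0$ be the locus of fibres having a point that is not mild. For $t\in W$ near $0$, such a point has Tjurina number at least $\tau$, while $\dim T^1(X_t)\le\tau$. So lemma \ref{lemma_nonzero} applies to $W$, after shrinking $S$. By theorem \ref{thm_main}, the complex $K_0(\Delta)\simeq K_0(W)$ is not acyclic.
\qed
\end{nparagraph}

\begin{nparagraph}[Proof of Theorem \ref{thmC}(b)]
Let $f=x^3+xy^7+y^9$. The identity $3xf_x+yf_y=9f+xy^7$ shows that the origin is the only singular point. It has type $J_{3,0}$, with Milnor number $16$ and Tjurina number $\tau=15$. Every nearby singularity has a nonzero $3$-jet and Milnor number at most $16$. By Arnold's classification \cite[\S15]{AGV}, it is simple, unimodal, or again of type $J_{3,0}$.

Let $W$ be the locus of type $J_{3,0}$. Its fibres have one singular point, with Tjurina number $15$, and this point is not quasi-homogeneous. The isomorphism classes of these singularities depend on one modulus, the parameter $b$ in $x^3+bxy^6+xy^7+y^9$. So $W$ is a curve, of codimension $14$.

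By lemma \ref{lemma_nonzero}, $H_{14}(K_0(W))$ is not small. By the argument of \ref{par_finite}, $K_0(S-W)$ has small homology. The exact sequence
\[
H_{14}(\T_X)\to H_{14}(K_0(W))\to H_{13}(K_0(S-W))
\]
shows that $H_{14}(\T_X)$ is infinite-dimensional.
\qed
\end{nparagraph}

\begin{nparagraph}[Curves]
Let $X$ be a curve with mild singularities and connected smoothing $F_t$. Here $Y_1\simeq S^3$, so the cochains of $\Map(F_t,Y_1)$ form the free graded commutative algebra on $C_{-\bullet}(F_t)[-3]$. A point on the boundary of $F_t$ splits this complex over $U$. Theorem \ref{thmA} therefore becomes
\[
H^q(\T_X)\cong\bigoplus_{k\ge0}H^{q-2k}\big(U,\Sym^kH_1(F_t)\big)\oplus H^{q-2k-3}\big(U,\Sym^kH_1(F_t)\big).
\]
For the cusp, $U$ is a classifying space of the braid group on three strands. This group is a central extension of $SL_2(\mathbb Z)$ by $\mathbb Z$ with torsion Euler class. The Eichler--Shimura isomorphism now gives \eqref{equ_cusp}.

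The formula can be tested against Goncharova's theorem \cite{Go}. In the normalizing coordinate $s$, the vector fields on the cusp are spanned by $s^{k+1}\partial_s$ with $k\ge0$. The versal base has coordinate ring $\C[g_2,g_3]=\bigoplus M_w$. So the cohomology relative to the Euler field is the limit of a spectral sequence that starts with $M_{(3q^2-q)/2}\oplus M_{(3q^2+q)/2}$ in degree $q\ge1$. In degrees $18,\dots,22$ these spaces have dimensions $0,45,100,57,0$, with alternating sum $-2$. After removing the factor $1+z$, formula \eqref{equ_cusp} has the terms $z^{20}+3z^{21}$ in this range, again with alternating sum $-2$. The agreement depends on the cusp form of weight $12$.
\end{nparagraph}

\end{document}
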